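\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\vac}{\mathbf 1}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ed}[1]{\overset{#1}{\relbar\joinrel\relbar\joinrel\relbar}}

\begin{document}

\title{The vertex algebras of minimal growth at negative level}
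\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a simple self-dual quasi-lisse vertex operator algebra that contains a rank $r$ torus of currents of negative definite level. We prove that the asymptotic growth of $V$ is at least $2r$, and that in the case of equality $V$ is the joint kernel of $r$ screening operators on a half-lattice vertex algebra. This is a negative level counterpart of the Dong--Mason characterization of lattice vertex operator algebras. The same conclusion holds if the associated scheme of $V$ is generically reduced of dimension $2r$.

The screening momenta are the simple roots of a generalized root system, and we list the root systems that arise. They are those of the simple Lie algebras, three series attached to $\mathfrak{sl}(n|1)$, $\mathfrak{osp}(2|2n)$ and $\mathfrak{osp}(3|2n)$, and six sporadic ones. Each gives a simple vertex operator algebra of growth $2r$, the first examples being $\cB^{(p)}$ and $\cR^{(p)}$.

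We also show that these algebras are determined by their flavoured characters. In particular, the Schur index determines the chiral algebra of the Argyres-Douglas theory of type $(A_{n-1},A_{nk-1})$ for all $n$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

The algebras $\cB^{(p)}$ of \cite{CRW} and $\cR^{(p)}$ of \cite{ACGY} are the chiral algebras of two series of Argyres-Douglas theories. Adamovi\'c, Creutzig, Genra and Yang \cite{ACGY} established this through a uniqueness theorem. They asked more generally when two vertex operator algebras with the same character are isomorphic, and whether the data supplied by physics determine a chiral algebra. Their proof starts from a known Virasoro or affine $\mathfrak{sl}_2$ subalgebra and uses its tensor category. In higher rank the physical data provide no such subalgebra.

In this work we find the reason for the uniqueness. These algebras are as small as their currents allow, and this property alone forces a free field realization, with screening operators taken from a short list.

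Throughout, a vertex operator algebra is purely even and $\frac12\Z_{\ge0}$-graded, with finite-dimensional weight spaces and $V_0=\C\vac$.

\subsection{The $\cB(\Phi,L)$-algebras}

A \emph{negative torus} of rank $r$ in $V$ is an $r$-dimensional abelian subalgebra $\ft\subset V_1$ that acts diagonalizably, whose weights generate a lattice $L$ of rank $r$ spanning $\ft^*$, and whose level is negative definite on the real form dual to $L$. We write $V=\bigoplus_{\lambda\in L}V^\lambda$ and call $\lambda$ the \emph{charge}. The flavour currents of a unitary four-dimensional theory have negative level \cite{BLLPRR}. The \emph{growth} of $V$ is
\[
g(V)=\limsup_{n\to\infty}\frac{3\,(\log\dim V_{\le n})^2}{2\pi^2n}.
\]
For strongly rational $V$ this is the effective central charge.

In Definition \ref{def:root} we introduce \emph{screening root systems}. These are finite subsets $\Phi$ of a Euclidean space in which every root has norm $(\beta,\beta)=2/p_\beta$ for an integer $p_\beta\ge2$. Let $L$ be a lattice of full rank with $(\Phi,L)\subset\Z$, let $\Pi$ be the half-lattice algebra of $L$, and let $S_{\beta_1},\dots,S_{\beta_r}$ be the screening operators of the simple roots. We set
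\[
\cB(\Phi,L)=\bigcap_{i=1}^r\Ker_\Pi S_{\beta_i}.
\]
For rescaled simply-laced root systems these algebras were defined by Creutzig \cite{C} as modifications of the Feigin--Tipunin algebras \cite{FT}. Type $A_1$ gives $\cB^{(p)}$. The Feigin--Tipunin algebras are simple for $p\ge h-1$, where $h$ is the Coxeter number, by work of Sugimoto \cite{Su2}.

\begin{introthm}\label{A}\textup{(Theorem \ref{thm:simple})}
$\cB(\Phi,L)$ is a simple self-dual vertex operator algebra of growth $2r$ with a negative torus of rank $r$.
\end{introthm}

\subsection{Classification of algebras of minimal growth}

Dong and Mason \cite{DM} proved that the rank of a strongly rational vertex operator algebra is at most its effective central charge. They also proved that it is a lattice algebra if both numbers equal the central charge. Our main result is an analogue for quasi-lisse algebras. Let $R_V=V/C_2(V)$ and let $X_V$ be the associated variety. Recall that a strongly finitely generated $V$ is quasi-lisse if $X_V$ has finitely many symplectic leaves \cite{AK}.

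\begin{introthm}\label{B}\textup{(Theorems \ref{thm:growth} and \ref{thm:class})}
Let $V$ be a simple self-dual quasi-lisse vertex operator algebra with a negative torus of rank $r$. Then $g(V)\ge2r$. Assume one of the following:
\begin{enumerate}
\item $g(V)=2r$;
\item $\Spec R_V$ has dimension $2r$ and is generically reduced.
\end{enumerate}
Then $V\cong\cB(\Phi,L)$ for a screening root system $\Phi$.

Instead of being quasi-lisse, it suffices that $V$ is strongly finitely generated and that the torus acts on $X_V$ with finite kernel.
\end{introthm}

Condition (2) applies to chiral quantizations of hypertoric varieties. The general constructions of such quantizations add Heisenberg fields or fermions \cite{Ku,AFM}. Theorem \ref{B} shows that very few exist at negative level without such additions.

That the Higgs branch should dictate a free field realization is an idea of Beem, Meneghelli and Rastelli \cite{BMR}. Inverting a field in order to produce a half-lattice algebra is the mechanism of inverse Hamiltonian reduction \cite{A2,ACGY}.

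\subsection{The root systems}

The \emph{diagram} of a set of simple roots has a vertex labelled $p_\beta$ for each $\beta$, and an edge of weight $-(\beta,\gamma)$ whenever this number is nonzero. Let $e_1,\dots,e_n,\delta$ be orthogonal vectors with $(e_i,e_i)=1/p$ and $(\delta,\delta)=1-1/p$.

\begin{introthm}\label{Cc}\textup{(Section \ref{sec:roots})}
The irreducible screening root systems are the following.
\begin{enumerate}
\item The root systems of the simple Lie algebras, with long roots of norm $2/p$, where $p\ge2$.
\item Type $\mathfrak{sl}(n|1)$: $\{e_i-e_j,\ \pm(e_i-\delta)\}$, where $n\ge2$ and $p\ge3$.
\item Type $\mathfrak{osp}(2|2n)$: $\{\pm e_i\pm e_j,\ \pm2e_i,\ \pm e_i\pm\delta\}$, where $n\ge2$ and $p\ge4$ is even.
\item Type $\mathfrak{osp}(3|2n)$: $\{\pm e_i\pm e_j,\ \pm e_i,\ \pm e_i\pm\delta,\ \pm\delta\}$, where $n\ge1$ and $p=3$.
\item Six sporadic systems, with diagrams
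\begin{align*}
\mathsf S_1&:\ 2\ed{3/5}5, & \mathsf S_2&:\ 3\ed{7/12}3,\\
\mathsf S_3&:\ 2\ed{2/3}3\ed{1/3}3, & \mathsf S_4&:\ 2\ed{5/6}2\ed{1/2}2,\\
\mathsf S_5&:\ 2\ed{2/3}2\ed{2/3}2, & \mathsf S_6&:\ 3\ed{1/3}2\ed{2/3}2\ed{2/3}2.
\end{align*}
\end{enumerate}
\end{introthm}

Thus an algebra as in Theorem \ref{B}(1) or (2) is a finite abelian orbifold of a tensor product of algebras from this list.

Semikhatov and Tipunin \cite{ST} proposed to organize kernels of screening operators by Nichols algebras. Our rule for reflecting screening momenta is the one studied by Semikhatov \cite{Se} and by Flandoli and Lentner \cite{FL}, who lift Heckenberger's Weyl groupoids \cite{H} to lattices. In those works the screening operators are given. Here they are derived from the vertex algebra.

\subsection{Uniqueness and Argyres-Douglas theories}

The \emph{flavoured character} of $V$ is the function $(\lambda,n)\mapsto\dim V^\lambda_n$. For a purely even chiral algebra it is the Schur index.

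\begin{introthm}\label{D}\textup{(Theorem \ref{thm:unique} and Corollary \ref{cor:AD})}
Let $V$ be a simple, self-dual, strongly finitely generated vertex operator algebra with a negative torus.
\begin{enumerate}
\item If $V$ has the flavoured character of $\cB(\Phi,L)$, then $V\cong\cB(\Phi,L)$.
\item If the flavoured character of $V$ is the Schur index of the Argyres-Douglas theory $(A_{n-1},A_{n(p-1)-1})$ given in \cite{BN}, then $V$ is Creutzig's algebra $\cB(p)_{A_{n-1}}$.
\end{enumerate}
\end{introthm}

Neither the central charge nor the value of the level is part of the hypothesis, and no $\mathcal W$-subalgebra is assumed. Part (1) also applies to $\cR^{(p)}$.

\subsection{Outlook}

We do not prove that every $\cB(\Phi,L)$ is strongly finitely generated or quasi-lisse, so Theorem \ref{A} is a converse to Theorem \ref{B} only up to these finiteness properties. We also do not compute characters. That $\cB(p)_{A_{n-1}}$ has the Schur index as its character is derived in \cite{C} from the character formula of \cite{FT}, which is proved in \cite{Su1} for $p\ge n-1$. It would be interesting to know which of the sporadic algebras come from four dimensions.

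\subsection{Organization of this work}

Section \ref{sec:def} defines the algebras and proves two lemmas on subalgebras of $\Pi$. In Section \ref{sec:refl} the $SL(2,\C)$-action on the doublet algebra is used to reflect screening operators and to prove simplicity. Section \ref{sec:loc} attaches a polytope to $V$, localizes $V$ at its vertices and bounds the growth. In Section \ref{sec:class} we show that the polytope is an inscribed zonotope whose edges are screening operators. The root systems are classified in Section \ref{sec:roots}, and the uniqueness results are proved in Section \ref{sec:AD}.

\section{Definition of the algebras}\label{sec:def}

\subsection{Half-lattice algebras}

Let $\fh_\R$ be a Euclidean space of dimension $r$ with complexification $\fh$, and let $L\subset\fh_\R$ be a lattice of rank $r$. Let $\ft=\{J_\mu\mid\mu\in\fh\}$ be a second copy of $\fh$, orthogonal to the first, with $(J_\mu,J_\nu)=-(\mu,\nu)$. The vectors $c_\lambda=\lambda-J_\lambda$ span an isotropic subspace. The half-lattice algebra is
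\[
\Pi=\bigoplus_{\lambda\in L}\Pi^\lambda,\qquad \Pi^\lambda=M_{\fh\oplus\ft}(1)\,e^{c_\lambda}.
\]
The mode $J_{\mu(0)}$ acts on $\Pi^\lambda$ by $(\mu,\lambda)$. The Heisenberg degree of a vector in a Fock module is called its \emph{depth}. For $Q\in\fh_\R$ let $\omega_Q$ be the standard conformal vector minus $\partial Q$, and let $\Pi_Q=(\Pi,\omega_Q)$. Then $e^\nu$ has conformal weight $h_Q(\nu)=\frac12(\nu,\nu)+(Q,\nu)$.

If $\nu\in\fh\oplus\ft$ and $(\nu,c_L)\subset\Z$, then $\Pi e^\nu$ is a $\Pi$-module. For $\beta\in\fh$ with $(\beta,L)\subset\Z$ and $h_Q(\beta)=1$, the screening operator is
\begin{equation}\label{eq:scr}
S_\beta\,v=\Res_z\,e^{zL_{-1}}Y(v,-z)\,e^\beta .
\end{equation}
Its kernel is a subalgebra that contains $\omega_Q$. It contains a current $\nu$ if and only if $(\nu,\beta)=0$, and it contains $e^{c_\lambda}$ if and only if $(\beta,\lambda)\ge0$. In the latter case $S_\beta$ vanishes on $\Pi^\lambda$ up to depth $(\beta,\lambda)$, but not in depth $(\beta,\lambda)+1$.

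\subsection{Screening root systems}

Let $\beta,\gamma$ be linearly independent vectors of norms $2/p_\beta$ and $2/p_\gamma$, where $p_\beta,p_\gamma\in\Z_{\ge2}$, and assume $(\beta,\gamma)\le0$. By the Cauchy--Schwarz inequality, $t=-p_\beta(\beta,\gamma)$ satisfies
\begin{equation}\label{eq:t}
0\le t<\sqrt{2p_\beta}\le p_\beta .
\end{equation}
Put $m(\beta,\gamma)=t$ if $t\in\Z$, and $m(\beta,\gamma)=p_\beta-1$ otherwise.

\begin{definition}\label{def:root}
Let $\Phi$ be a finite spanning subset of $\fh_\R$ such that for all $\beta\in\Phi$ we have $\R\beta\cap\Phi=\{\pm\beta\}$ and $(\beta,\beta)=2/p_\beta$ with $p_\beta\in\Z_{\ge2}$. The \emph{simple roots} of a chamber of the arrangement $\{\beta^\perp\}$ are the roots that are inward normals of its walls. We call $\Phi$ a \emph{screening root system} if the following hold for every chamber.
\begin{enumerate}
\item Distinct simple roots have non-positive product. In particular they form a basis.
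\item The simple roots of the adjacent chamber across the wall of a simple root $\beta$ are $-\beta$ and the vectors $\gamma+m(\beta,\gamma)\beta$, where $\gamma\neq\beta$ is simple.
\end{enumerate}
The operation in (2) is called \emph{reflection} at $\beta$.
\end{definition}

Let $(\Phi,L)\subset\Z$. For a chamber $C$ with simple roots $\beta_i$, define $Q_C$ by $h_{Q_C}(\beta_i)=1$, and put
\[
K_C=\bigcap_i\Ker S_{\beta_i}\subset\Pi_{Q_C}.
\]
We will see that $\cB(\Phi,L):=K_C$ does not depend on $C$.

\subsection{Simple subalgebras of $\Pi$}

Call a subalgebra $A\subset\Pi_Q$ \emph{balanced} if it contains $\ft$ and $\omega_Q$, and all currents of charge zero in $A$ are orthogonal to $Q$. Let $\epsilon$ be the coefficient of $\vac$. The last condition says that $\epsilon(L_1A)=0$.

\begin{lemma}\label{lem:dual}
Let $A$ be simple and balanced, and let $a\ne0$ have the lowest weight $\Delta$ in $A^\lambda$. Then $2\Delta\in\Z$, the lowest weight of $A^{-\lambda}$ is also $\Delta$, and $b_{(2\Delta-1)}a=\vac$ for some $b\in A^{-\lambda}_\Delta$.
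\end{lemma}

\begin{proof}
The ideal generated by $a$ is spanned by the vectors $b_{(n)}a$ \cite[\S4.5]{LL}. So we can choose $b\in A^{-\lambda}$ of minimal weight $\Delta'$ such that $\epsilon(b_{(n)}a)\neq0$, where $n=\Delta+\Delta'-1$. Since $L_1a=0$,
\[
0=\epsilon(L_1b_{(n-1)}a)=(\Delta'-\Delta)\,\epsilon(b_{(n)}a)+\epsilon\big((L_1b)_{(n-1)}a\big).
\]
The last term vanishes by minimality, so $\Delta'=\Delta$. Now exchange $\lambda$ and $-\lambda$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $A\subset B\subset\Pi_Q$ be balanced, and let $S$ be a subsemigroup of $L$ that generates $L$ as a group. Assume that for each $\lambda\in S$ the vector $e^{c_\lambda}$ lies in $A$ and generates $A$ as an ideal. Then $A$ is simple and $A=B$.
\end{lemma}

\begin{proof}
Let $I\ne0$ be an ideal of $A$. A homogeneous vector of minimal depth in $I$ is killed by $J_{\mu(n+1)}$ and $e^{c_\lambda}_{(n)}$ for $n\ge0$ and $\lambda\in S$. Hence it is killed by all positive Heisenberg modes, so it is a multiple of some $e^{c_\nu}$. Since $\nu+S$ meets $S$, we get $I=A$.

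By Lemma \ref{lem:dual}, $A$ is $\frac12\Z$-graded. Let $B'$ be the contragredient $A$-module of $B$, taken with respect to charge and weight. The vector $\epsilon\in B'$ is killed by $L_{-1}$, so it defines a module map $A\to B'$ \cite{Li1}. The composite $A\to B'\to A'$ is injective. It sends $A^\lambda_n$ to $(A^{-\lambda}_n)^*$ for all $\lambda$ and $n$, so it is bijective. Therefore $B=A\oplus A^\perp$ as $A$-modules, where $A^\perp$ is the annihilator of the image of $A$.

We claim that for every $v\in\Pi$ there is $\lambda\in S$ with $e^{c_\lambda}_{(-1)}v\in A$. The space $\Pi$ is spanned by negative modes of $\ft$ applied to elements $f$ of the commutative differential algebra generated by the $e^{c_\mu}$, $\mu\in L$. Moving $e^{c_\lambda}_{(-1)}$ to the right gives modes of $\ft$ applied to $(\partial^je^{c_\lambda})f$, with $j$ bounded. If $\lambda$ is a large multiple of a suitable element of $S$, these products are differential polynomials in the $e^{c_\mu}$ with $\mu\in S$. This proves the claim.

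For $v\in A^\perp$ we obtain $e^{c_\lambda}_{(-1)}v\in A\cap A^\perp=0$. The operator $e^{c_\lambda}_{(-1)}$ is injective on $\Pi$, so $v=0$.
\end{proof}

\section{Reflections and simplicity of $\cB(\Phi,L)$}\label{sec:refl}

\subsection{The doublet and the singlet}

Let $(\beta,\beta)=2/p$ with $p\in\Z_{\ge2}$. The doublet algebra $\cA^{(p)}$ is the kernel of $S_\beta$ on the abelian intertwining algebra of the lattice $\frac p2\Z\beta$ \cite{AM}. Its charge zero part is the singlet algebra $\cM$. We use the following facts.

\begin{enumerate}
\item[(F1)] $SL(2,\C)$ acts on $\cA^{(p)}$ by automorphisms that fix the conformal vector. The weight grading is the lattice grading, and $e^{-p\beta}_{(0)}$ is a root vector \cite{ALM}, \cite[\S3.2]{ACGY}.
\item[(F2)] $\cM$ is generated by the conformal vector and the weight zero vector $H$ of a copy of the adjoint representation. A simple $\Z_{\ge0}$-graded $\cM$-module is determined by the eigenvalues of their zero modes on its top space. On $e^y$ these eigenvalues are
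\[
\frac{t(t-2p+2)}{4p}\quad\text{and}\quad\binom{t}{2p-1},\qquad t=-p(\beta,y).
\]
If $t\notin\Z$, the Fock module of $e^y$ is simple over $\cM$. If $t\in\{0,\dots,p-1\}$, its submodule $\cM e^y$ is simple \cite{A1,CMY}.
\end{enumerate}

\subsection{Reflection of screening operators}

Assume also that $(\beta,L)\subset\Z$ and $h_Q(\beta)=1$. Put $Q'=Q-(p-1)\beta$, which is the mirror image of $Q$ in $\beta^\perp$. Let $W=\Ker S_\beta\subset\Pi_Q$ and $W'=\Ker S_{-\beta}\subset\Pi_{Q'}$. For $v\in\Pi^\lambda$ let $\phi_v(\nu)$ be the coefficient of $e^{\nu+c_\lambda}$ in $Y(v,1)e^\nu$. It is a polynomial in $\nu$.

\begin{proposition}\label{prop:refl}
There is an isomorphism $\Psi\colon W\to W'$ of conformal vertex algebras that fixes the currents orthogonal to $\beta$. Let $(\nu,c_L)\subset\Z$ and $t=-p(\beta,\nu)$.
\begin{enumerate}
\item Let $m=p-1$ if $t\notin\Z$, and $m=t$ if $t\in\{0,\dots,p-1\}$. Then $e^\nu\mapsto e^{\nu+m\beta}$ extends to an isomorphism $We^\nu\to W'e^{\nu+m\beta}$ of modules along $\Psi$.
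\item Assume $(\beta,L)=\Z$ and $(\beta,\lambda)=-n<0$. There is $\kappa\ne0$ such that for all $v\in W^\lambda$ and all $\nu$,
\[
\phi_v(\nu)=\kappa\prod_{i=0}^{n-1}\binom{t+ip}{p-1}\;\phi_{\Psi v}\big(\nu+(p-1)\beta\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Each $W^\lambda$ is the tensor product of a Fock module for $\beta^\perp\subset\fh\oplus\ft$ with a weight space of $\cA^{(p)}$. On the second factor apply a representative $w\in SL(2,\C)$ of the Weyl reflection, followed by the sign change $\beta\mapsto-\beta$. This gives bijections $W^\lambda\to W'^\lambda$. By (F1) they respect products up to nonzero scalars $\sigma(\lambda,\mu)$. Products of nonzero vectors are nonzero \cite[Proposition 11.9]{DL}, so associativity and skew-symmetry show that $\sigma$ is a symmetric $2$-cocycle on $L$. It is therefore a coboundary, and rescaling gives $\Psi$.

(1) We have $wH=-H$. Hence $\cM$ acts through $\Psi$ on $e^{\nu+m\beta}$ with the eigenvalues of (F2) at $2m-t$, the second one multiplied by $-1$. In both cases these are the eigenvalues on $e^\nu$. By (F2) the two vectors generate isomorphic simple $W^0$-modules.

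Let $N$ be the $W$-module generated by $(e^\nu,e^{\nu+m\beta})$ in the direct sum. It is $L$-graded, and $N^0$ is the graph of that isomorphism. The kernel of either projection of $N$ is thus a graded submodule with zero component in degree $0$. It vanishes, since every $W^\lambda$ is nonzero and products of nonzero vectors are nonzero.

(2) By continuity we may assume $t\notin\Z$. Then $We^\nu=\Pi e^\nu$ is simple. The isomorphism of (1) sends $e^{\nu+c_\lambda}$ to $\rho_\lambda(\nu)^{-1}e^{\nu+m\beta+c_\lambda}$ for some scalar $\rho_\lambda(\nu)$, so that
\[
\phi_v(\nu)=\rho_\lambda(\nu)\,\phi_{\Psi v}(\nu+m\beta).
\]
The isomorphism is unique up to a scalar, so $\rho_{\lambda+\mu}(\nu)=\rho_\lambda(\nu)\rho_\mu(\nu+c_\lambda)$.

If $(\beta,\lambda)=-1$, then $\Psi^{-1}e^{c_\lambda}$ is a multiple of $e^{-p\beta}_{(0)}e^{c_\lambda+p\beta}$. Hence $\rho_\lambda(\nu)$ is a nonzero constant times $\Res_{z=1}(z-1)^{-p}z^t=\binom t{p-1}$. Adding $c_\lambda$ to $\nu$ increases $t$ by $p$, and the formula follows.
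\end{proof}

By \eqref{eq:scr} and \eqref{eq:t}, part (1) has the following consequence.

\begin{corollary}\label{cor:refl}
Let $\gamma$ be as in \eqref{eq:t}, with $(\gamma,L)\subset\Z$ and $h_Q(\gamma)=1$, and put $\gamma'=\gamma+m(\beta,\gamma)\beta$. Then $h_{Q'}(\gamma')=1$ and $\Psi(W\cap\Ker S_\gamma)=W'\cap\Ker S_{\gamma'}$.
\end{corollary}

\subsection{Simplicity}

\begin{theorem}\label{thm:simple}
$\cB(\Phi,L)$ does not depend on the chamber. It is a simple self-dual vertex operator algebra of growth $2r$ with negative torus $\ft$. Its lowest weight in charge $\lambda$ is
\begin{equation}\label{eq:Delta}
\Delta(\lambda)=\frac12\sum_{\beta>0}(p_\beta-1)\,|(\beta,\lambda)| .
\end{equation}
\end{theorem}

\begin{proof}
Let $C'$ be adjacent to $C$ across a simple root $\beta$. Corollary \ref{cor:refl} gives $K_C\cong K_{C'}$ and $Q_{C'}=Q_C-(p_\beta-1)\beta$. A minimal gallery from $C$ to $-C$ crosses each hyperplane once, and $Q_{-C}=-Q_C$. Hence $Q_C=\frac12\sum_{\beta>0}(p_\beta-1)\beta$. For $\lambda$ in the closure of $C$ the lowest vector of $K_C^\lambda$ is $e^{c_\lambda}$, and \eqref{eq:Delta} follows. So $K_C$ is a vertex operator algebra. It is balanced because its currents of charge zero are those of $\ft$.

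Let $\lambda\in L$ be interior to $C$. Transport $e^{-c_\lambda}\in K_{-C}$ along the gallery to a vector $f\in K_C$. We claim that
\[
\epsilon\big(Y(f,1)e^{c_\lambda}\big)=\phi_f(c_\lambda)\ne0 .
\]
For this computation we may enlarge $L$ to the dual of $\Z\Phi$, so that Proposition \ref{prop:refl}(2) applies at each wall. Suppose that the gallery leaves a chamber $D$ through its simple root $\beta$. This root is positive for $C$. Put $p=p_\beta$ and $n=(\beta,\lambda)$. The argument at this step is $\nu=c_\lambda+Q_C-Q_D$, and $(\beta,Q_D)=1-1/p$. So for $i\le n-1$,
\[
t+ip\le-1-p\,(\beta,Q_C)<0,
\]
because $Q_C$ lies in $C$. Thus no binomial coefficient vanishes, and the claim follows.

By Lemma \ref{lem:max}, $K_C$ is simple. It is self-dual since $L_1$ kills its weight one space \cite{Li1}. By \eqref{eq:Delta} only polynomially many charges occur up to weight $n$, so $g\le2r$. The negative modes of $\ft$ and of $r$ vectors $e^{c_\lambda}\in K_C$ with independent charges create linearly independent ordered monomials, so $g\ge2r$.
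\end{proof}

\section{Localization and growth}\label{sec:loc}

In this section and the next, $V$ is a simple, self-dual, strongly finitely generated vertex operator algebra with a negative torus $\ft$. The level defines a Euclidean form on $\fh_\R=L\otimes\R$ and an identification $\ft=\{J_\mu\}$ as in Section \ref{sec:def}. By simplicity and self-duality, $V^\lambda\ne0$ for all $\lambda\in L$.

We write $\gr V$ for the commutative algebra attached to the Li filtration \cite{Li2}. Its degree zero part is $R_V$, and it is generated by the derivatives of $R_V$. For $x\in V$ and $n\ge0$ the mode $x_{(n)}$ induces a derivation of $\gr V$ of degree $-n$.

\subsection{The polytope of $V$}

Choose finitely many homogeneous strong generators of positive weight. Let $x_1,\dots,x_s$ be those that are not nilpotent in $R_V$, and let $x_i$ have charge $\lambda_i$ and weight $\Delta_i$. Put
\[
P=\{\xi\in\fh_\R\mid(\xi,\lambda_i)\le\Delta_i\ \text{for all }i\},\qquad \ell_\xi=L_0-J_{\xi(0)} .
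\]

\begin{lemma}\label{lem:P}
The operator $\ell_\xi$ is bounded below if and only if $\xi\in P$. In that case the Li filtration is finite on each of its eigenspaces. The set $P$ is bounded if and only if the torus acts on $X_V$ with finite kernel. This holds if $V$ is quasi-lisse, and also if the lowest weight of $V^\lambda$ is $O(|\lambda|)$.
\end{lemma}

\begin{proof}
If $\xi\notin P$, the powers of some $x_i$ show that $\ell_\xi$ is unbounded below. Let $\xi\in P$. In characteristic zero, derivatives of nilpotent elements are nilpotent. So among the derivatives of the generators only finitely many have $\ell_\xi\le0$, and these are nilpotent in $\gr V$ except for the $x_i$ with $\ell_\xi=0$. The first two claims follow.

Self-duality now gives $P=-P$. So $P$ is bounded if and only if it contains no line, that is, if and only if the $\lambda_i$ span $\fh$. This is the condition on the kernel.

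Suppose that it fails. Choose $\xi\ne0$ orthogonal to all $\lambda_i$, with $(\xi,L)\subset\Z$. For every $k\in\Z$ the operator $\ell_{k\xi}$ is bounded below, so the lowest weights are not $O(|\lambda|)$. It also has finite-dimensional eigenspaces. Hence the spectral flow of $V$ by $kJ_\xi$ is a simple ordinary module. It has a vector of weight $-k^2(\xi,\xi)/2$, so there are infinitely many such modules. A quasi-lisse algebra has only finitely many \cite{AK}.
\end{proof}

From now on we assume that $P$ is bounded. Fix a vertex $Q$ of $P$, put $\ell=\ell_Q$, and let $I$ be the set of $i$ with $\ell(x_i)=0$. The $\lambda_i$ with $i\in I$ generate the normal cone $C$ of $P$ at $Q$. We number them so that $\lambda_1,\dots,\lambda_r$ are among them and are linearly independent.

\subsection{Localization at a vertex}

Let $a$ be homogeneous, with $\ell(a)=0$, and not nilpotent in $R_V$. We have $\ell(a_{(j)}b)=\ell(b)-j-1$. By the commutator formula, a power of $\operatorname{ad}a_{(-1)}$ that depends only on $\ell(b)$ kills all modes of $b$. So the vectors killed by a power of $a_{(-1)}$ form an ideal. It does not contain $\vac$, hence $a_{(-1)}$ is injective. For the same reason
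\[
V[a^{-1}]=\bigcup_{k\ge0}a_{(-1)}^{-k}V
\]
is a $V$-module. For each $b\in V$ there is a constant $d$ such that all modes of $b$ map $a_{(-1)}^{-k}V$ into $a_{(-1)}^{-k-d}V$.

\begin{lemma}\label{lem:loc}
$V[a^{-1}]$ is a simple vertex algebra that contains $V$.
\end{lemma}

\begin{proof}
Write $a(z)=a_+(z)+a_-(z)$, where $a_+$ contains the modes $a_{(n)}$ with $n<0$. The map $\mu(g)=a_+g+ga_-$ is a bijection on the space of fields on $V[a^{-1}]$, because $a_+(z)$ is invertible and $a_-(z)$ lowers $\ell$.

Let $\mathcal F$ be a graded space of fields that are local with $a(z)$. Assume that it is stable under the products $a_{(j)}$, $j\ge0$, and that its $\ell$-weights are bounded below. For $b\in\mathcal F$ and large $N$,
\begin{multline*}
(z-w)^N[\mu(g)(z),b(w)]=\mu\big((z-w)^N[g(z),b(w)]\big)\\
+\sum_{j\ge0}(z-w)^{N-j-1}[g(z),(a_{(j)}b)(w)].
\end{multline*}
Induction on $\ell(b)$ shows that $g$ is local with $\mathcal F$ whenever $\mu(g)$ is.

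Take $\mathcal F=V$. The fields local with $V$ form a $V$-module, and we see that $a_{(-1)}=\mu$ is bijective on it. So $Y(a_{(-1)}^{-k}b,z)=\mu^{-k}Y(b,z)$ defines a module map from $V[a^{-1}]$ to it. Now take $\mathcal F$ to be the image of this map. We find that these fields are mutually local. The vacuum and translation axioms pass from $\mu(g)$ to $g$. Every nonzero ideal meets $V$, so the algebra is simple.
\end{proof}

Now let $a$ be the normally ordered product of the $x_i$, $i\in I$. It is not nilpotent in $R_V$. Otherwise a power of the injective operator $\prod_{i\in I}x_{i(-1)}$ would raise the Li filtration, which is finite on $\Ker\ell$. Put $M=V[a^{-1}]$. The Li filtration extends to $M$, it is finite on each eigenspace of $\ell$, and $\gr M=(\gr V)[a^{-1}]$. In particular each $x_{i(-1)}$, $i\in I$, is bijective on $M$.

Let $U\subset M^0$ be the commutant of $\ft$ and the $x_i$, $i\in I$.

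\begin{proposition}\label{prop:chart}
If $U=\C\vac$, then $M\cong\Pi_Q$ by an isomorphism that fixes $\ft$.
\end{proposition}

\begin{proof}
Let $L'$ be the group generated by the $\lambda_i$, $i\in I$. For $\lambda\in L'$ we have $M^\lambda\cong M^0$ as $\ell$-graded spaces. So the vectors of lowest $\ell$-weight in $M^0$ lie in $U$. Hence $\ell\ge0$ on each of these $M^\lambda$, with one-dimensional kernel. It follows that the $x_i^{\pm1}$ commute with each other, and that the current $x_i^{-1}\partial x_i$ depends linearly on $\lambda_i$. Call it $c_{\lambda_i}$. Together with $\ft$ these currents generate $M_{\fh\oplus\ft}(1)$.

The modes of $x_i$ commute, and the non-negative ones lower $\ell$. So $\log(x_{i(-1)}^{-1}x_i(z))$ is a well-defined field. Its derivative is $c_{\lambda_i}(z)$, which therefore has no zero mode. Thus $M^0=M_{\fh\oplus\ft}(1)\otimes\Omega$, where $\Omega$ is the commutant of the Heisenberg algebra. For $v\in\Omega$ the equation $\partial x_i=c_{\lambda_i}x_i$ shows that $x_i(z)v$ has no pole. Hence $\Omega=U=\C\vac$.

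Since $M$ is simple, each $M^\lambda$ with $\lambda\in L$ is a simple $M^0$-module. So it is the Fock module of momentum $c_\lambda$. The highest weight vectors span a commutative twisted group algebra of $L$, which is isomorphic to $\C[L]$. Therefore $M\cong\Pi$.

The conformal vector of $V$ has weight two and generates translations. So it is the standard one minus $\partial\nu$ for some $\nu\in\fh\oplus\ft$. The currents of $\ft$ are primary, so $\nu\in\fh$. The weights of the $x_i$ give $\nu=Q$.
\end{proof}

\subsection{Growth}

Let $J_1,\dots,J_r$ be the basis of $\ft$ dual to $\lambda_1,\dots,\lambda_r$. Let $E\subset\gr M$ be the subalgebra killed by the derivations $J_{i(n)}$ and $x_{i(n)}$ for $i\le r$ and $n\ge0$. It contains $\gr U$.

\begin{lemma}\label{lem:indep}
The elements $\partial^kx_i$ and $\partial^kJ_i$ of $\gr M$, for $i\le r$ and $k\ge0$, are algebraically independent over $E$. Those with $k\ge1$ are algebraically independent over $R_V[a^{-1}]$, and a polynomial in them with coefficients in $R_V[a^{-1}]$ lies in $E$ only if it has degree zero.
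\end{lemma}

\begin{proof}
Take a relation of minimal degree, and let $k$ be the highest order of a derivative in it. The derivations $J_{i(k)}$ and $x_{i(k)}$ kill the coefficients and all variables of lower order. Moreover
\[
J_{i(k)}\partial^kx_j=k!\,\delta_{ij}x_j,\qquad J_{i(k)}\partial^kJ_j=0,\qquad x_{i(k)}\partial^kJ_j=-k!\,\delta_{ij}x_j .
\]
The $x_j$ are invertible. So applying $J_{i(k)}$ shows that no $\partial^kx_i$ occurs, and then applying $x_{i(k)}$ shows that no $\partial^kJ_i$ occurs. This is a contradiction. The same two steps prove the last statement.
\end{proof}

\begin{lemma}\label{lem:many}
Suppose that $U\ne\C\vac$. Then there is an integer $D$ such that for every $k\ge1$ there is a graded subspace $U_k\subset U$ with
\[
\dim U_k\ge2^k,\qquad \ell\le Dk^2\ \text{on}\ U_k,\qquad a_{(-1)}^{Dk^2}U_k\subset V .
\]
\end{lemma}

\begin{proof}
Choose a homogeneous $u\in U$ outside $\C\vac$. The $M$-module $M$ is simple and has countable dimension, so $(u,\vac)$ generates $M\oplus M$. Hence there is a finite sum $X$ of modes with $Xu=\vac$ and $X\vac=0$. Let $B$ be the finite set that consists of $\vac$, $u$ and the homogeneous vectors whose modes occur in $X$. Let $N$ bound the orders of locality in $B$.

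For $T\subset\{1,\dots,k\}$ consider $u_T=\prod_{i\in T}Y(u,z_i)\vac$. Each of its $\ell$-homogeneous components is a $U$-valued rational function, which we evaluate at $z_i=i$. Suppose that all components of $v=\sum_T\gamma_Tu_T$ with $\ell\le n$ vanish. Let $\varphi$ be a linear form supported on $\Ker\ell$ with $\varphi(\vac)=1$. For $b_1,\dots,b_k\in B$, the function
\[
\prod_{i<j}(w_i-w_j)^N\prod_{i,j}(w_i-j)^N\ \varphi\big(Y(b_1,w_1)\cdots Y(b_k,w_k)\,v\big)
\]
is a polynomial in $w$ by locality. By homogeneity its degree is at most $2Nk^2-n-\sum_i\ell(b_i)$. So it vanishes for $n=D'k^2$, with $D'$ independent of $k$.

If some $\gamma_T$ is nonzero, take $T$ maximal with this property. Put $b_j=\vac$ for $j\notin T$, and apply $X$ at each point $j\in T$ by taking residues at $w_j=j$. This gives $\gamma_T=0$, a contradiction. So the components of the $u_T$ with $\ell\le D'k^2$ span a space $U_k$ of dimension at least $2^k$.

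It remains to clear denominators. Choose $K$ with $b=a_{(-1)}^Ku\in V$, and consider the power series
\[
\Theta_k=\prod_{i<j}(z_i-z_j)^N\,Y(u,z_1)\cdots Y(u,z_k)\vac .
\]
Since $a_-(z)$ kills $U$,
\[
a_+(z_1)^K\,\Theta_k=\prod_{j>1}(z_1-z_j)^N\,Y(b,z_1)\,\Theta_{k-1}(z_2,\dots,z_k).
\]
By induction on $k+e$, the coefficients of $\Theta_k$ of total degree $e$ lie in $a_{(-1)}^{-D''(k+e)}V$ for a constant $D''$. The space $U_k$ lies in the span of the coefficients of $\Theta_0,\dots,\Theta_k$ of degree $O(k^2)$.
\end{proof}

\begin{theorem}\label{thm:growth}
We have $g(V)\ge2r$. If $g(V)=2r$, or if $\Spec R_V$ is generically reduced of dimension $2r$, then $M\cong\Pi_Q$ for every vertex $Q$ of $P$.
\end{theorem}

\begin{proof}
Let $\pi(n)$ be the number of ordered monomials of conformal weight at most $n$ in the negative modes of $x_i$ and $J_i$, $i\le r$. Then $\log\pi(n)\sim2\pi\sqrt{2rn/6}$, and Lemma \ref{lem:indep} gives $g(V)\ge2r$.

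Suppose that $U\ne\C\vac$. Apply these monomials to $a_{(-1)}^{Dk^2}U_k$. By Lemmas \ref{lem:indep} and \ref{lem:many} there is a constant $D_1$ with
\[
\dim V_{\le n+D_1k^2}\ge2^k\pi(n).
\]
Take $k=\lfloor\eta\sqrt n\rfloor$ with $\eta>0$ small. The logarithm of the right-hand side gains a term of order $\eta\sqrt n$, while the weight is multiplied by at most $1+D_1\eta^2$. Hence $g(V)>2r$.

Now let $\Spec R_V$ be generically reduced of dimension $2r$. At a point where $a\ne0$, the matrix of the $2r$ derivations $J_{i(0)},x_{i(0)}$ on the $2r$ functions $x_j,J_j$ is invertible. By Zariski's lemma on derivations \cite[Lemma 4]{Za}, the completed local ring is a power series ring in these functions over a local ring. That ring is Artinian and reduced by our assumption, so it is $\C$.

Thus the $x_j,J_j$ are \'etale coordinates on $\Spec R_V[a^{-1}]$, and their derivatives generate $\gr M$ over $R_V[a^{-1}]$. By Lemma \ref{lem:indep}, $E\subset R_V[a^{-1}]$. The elements of $E$ are then locally constant functions, so $\dim U<\infty$. By Lemma \ref{lem:many}, $U=\C\vac$.

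In both cases Proposition \ref{prop:chart} applies.
\end{proof}

\section{Classification of algebras of minimal growth}\label{sec:class}

We need one fact about Fock modules of the Virasoro algebra at central charge less than one \cite{FF}, \cite[Chapter 8]{IK}.

\begin{enumerate}
\item[(F3)] Consider one boson of norm one, with $e^x$ of weight $x^2/2+qx$, where $q>0$. Let $\alpha>0>\alpha'$ be the two momenta of weight one, so that $\alpha+\alpha'=-2q$ and $\alpha\alpha'=-2$. If the Fock module of $e^x$ has a singular vector of depth $N>0$, then
\[
2x=(1+i)\alpha'+(1+j)\alpha
\]
for some positive integers $i,j$ with $ij=N$. The singular vector of that depth is unique up to a scalar.
\end{enumerate}

Assume now that $V$ satisfies one of the two conditions of Theorem \ref{thm:growth}. Fix a vertex $Q$ and regard $V$ as a subalgebra of $\Pi_Q$. Let $S$ be the set of $\lambda$ interior to $C$ with $e^{c_\lambda}\in V$. It is a semigroup, and it generates $L$ because $V[a^{-1}]=\Pi$. Note that $\ell_\xi\ge0$ on $V$ for all vertices $\xi$, and hence for all $\xi\in P$.

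Let $F$ be a face of $P$ that contains $Q$. Let $\fh_F$ be the linear space parallel to $F$, and let $Q_F$ be the orthogonal projection of $Q$ to $\fh_F$. Let $V_F\subset\Pi$ be the localization of $V$ at the product of those $x_i$, $i\in I$, for which $\lambda_i\perp\fh_F$. It is simple by Lemma \ref{lem:loc}, and $\ell_\xi\ge0$ on $V_F$ for $\xi\in F$.

\begin{lemma}\label{lem:face}
$V_F$ is a balanced subalgebra of $\Pi_{Q_F}$, and $F$ is centrally symmetric with centre $Q-Q_F$.
\end{lemma}

\begin{proof}
The charges of the inverted $x_i$ span the orthogonal complement of $\fh_F$ in $\fh$. So $V_F$ contains all currents orthogonal to $\fh_F$, and hence it contains $\omega_{Q_F}$.

Suppose that $F$ is an edge $[Q,Q']$ and that $V_F$ contains another current of charge zero. Then it contains the whole Heisenberg algebra, and so it contains every $e^{c_\lambda}$. This contradicts $\ell_{Q'}\ge0$. For general $F$, the algebra $V_F$ lies in the algebras of the edges of $F$ at $Q$, and these edges span $\fh_F$. So $V_F$ is balanced.

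Put $\bar F=F-Q+Q_F$. The $\omega_{Q_F}$-weights of $V_F^\lambda$ are at least $\max_{\xi\in\bar F}(\xi,\lambda)$. This bound is attained for some positive multiple of any given $\lambda$. Indeed, adding a large multiple of the charge of the inverted element moves $\lambda$ into the normal cone of a vertex of $F$. A multiple of the result is the charge of a product of the generators that belong to this vertex. By Lemma \ref{lem:dual} the support function of $\bar F$ is even, so $\bar F=-\bar F$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $F=[Q,Q']$ be an edge. There are an integer $p\ge2$ and a vector $\beta$ with
\[
Q-Q'=(p-1)\beta,\qquad(\beta,\beta)=2/p,\qquad(\beta,L)\subset\Z,\qquad h_Q(\beta)=1,
\]
and $V\subset\Ker S_\beta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:face} we can write $Q-Q'=2Q_F=2qu$, where $u$ is a unit vector and $q>0$. Let $\lambda\in S$ and $x=-(u,\lambda)<0$. By Lemma \ref{lem:dual} there is a lowest weight vector $b\in V_F^{-\lambda}$ that pairs nontrivially with $e^{c_\lambda}$. It has $\omega_{Q_F}$-weight $-qx$, and therefore depth $N=-2qx$. It is killed by the positive Virasoro modes and by the positive modes of the currents orthogonal to $u$. So it is a singular vector in the Fock module of $e^x$ for the boson $u$.

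By (F3), the numbers $i\alpha'$ and $j\alpha$ have sum $2x+2q$ and product $-2N=4qx$. Comparing signs gives $i\alpha'=2x$ and $j\alpha=2q$. Put $p=j+1$ and $\beta=\alpha u$. Then $\alpha'=-p\alpha$, so $\alpha^2=2/p$ and $(\beta,\lambda)=i$. Since $S$ generates $L$, we obtain the four formulas.

The vector $\Psi^{-1}(e^{-c_\lambda})$ of Proposition \ref{prop:refl} is a singular vector of depth $N$ in the same Fock module. Hence $b\in\Ker S_\beta$. Lemma \ref{lem:max}, applied to $V_F\cap\Ker S_\beta\subset V_F$, shows that $V_F\subset\Ker S_\beta$.
\end{proof}

\begin{theorem}\label{thm:class}
The vectors $\pm\beta$ attached to the edges of $P$ form a screening root system $\Phi$, and $V\cong\cB(\Phi,L)$.
\end{theorem}

\begin{proof}
All faces of $P$ are centrally symmetric, so $P$ is a zonotope \cite[\S7.3]{Zi}. Parallel edges of a zonotope have the same length, and the length $(p-1)\sqrt{2/p}$ determines $p$. So parallel edges give the same pair $\pm\beta$. The normal fan of $P$ is the arrangement of $\Phi$, and the simple roots of $C$ come from the edges at $Q$.

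By Lemma \ref{lem:face} for edges, all vertices of $P$ lie on a sphere with centre $0$. Let $Q-v$ and $Q-v'$ be two neighbours of $Q$. The point $Q-v-v'$ belongs to the zonotope, so
\[
|Q|^2\ge|Q-v-v'|^2=|Q|^2+2(v,v').
\]
This proves Definition \ref{def:root}(1). That inscribed zonotopes are simple was shown in \cite{MS}.

The joint kernel $K_C$ of the screening operators of the simple roots is balanced, and it contains $V$. By Lemma \ref{lem:max}, $V=K_C$.

Let $Q'$ be the neighbour of $Q$ along a simple root $\beta$, and let $C'$ be its normal cone. Let $\gamma'$ run through the basis obtained by reflection at $\beta$. By Corollary \ref{cor:refl}, $V$ is isomorphic to the joint kernel of the $S_{\gamma'}$ in $\Pi_{Q'}$. Hence $V^\lambda$ has a vector of weight $(Q',\lambda)$ if and only if $(\gamma',\lambda)\ge0$ for all $\gamma'$. Since also $V\cong K_{C'}$, this happens if and only if $\lambda\in C'$. So the simple roots of $C'$ are positive multiples of the $\gamma'$. The equation $h_{Q'}(s\gamma')=1$ has only one positive solution, namely $s=1$. This proves Definition \ref{def:root}(2).
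\end{proof}

Together with Lemma \ref{lem:P} and Theorem \ref{thm:growth}, this proves Theorem \ref{B}.

\section{Classification of the root systems}\label{sec:roots}

We prove Theorem \ref{Cc}. Write $x_{\beta\gamma}=-(\beta,\gamma)$. A screening root system is determined by any one of its diagrams, and reflections preserve connectedness. If all the numbers $p_\beta x_{\beta\gamma}$ at a vertex $\beta$ are integers, then reflection at $\beta$ is an isometry and does not change the diagram.

Reflection at a vertex $\beta$ with label $2$ adds $\beta$ to each neighbour. For neighbours $\gamma,\eta$ of $\beta$ it acts by
\[
\tfrac1{p_\gamma}\mapsto\tfrac1{p_\gamma}+\tfrac12-x_{\beta\gamma},\qquad
x_{\beta\gamma}\mapsto1-x_{\beta\gamma},\qquad
x_{\gamma\eta}\mapsto x_{\beta\gamma}+x_{\beta\eta}+x_{\gamma\eta}-1,
\]
and it changes nothing else. In particular
\begin{equation}\label{eq:star}
x_{\beta\gamma}+x_{\beta\eta}+x_{\gamma\eta}\ge1 .
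\end{equation}
Finally, let a vertex $\eta$ be joined with weight vector $y$ to a connected subdiagram with Gram matrix $G$. Then $G^{-1}$ has positive entries, and positive definiteness means
\begin{equation}\label{eq:pos}
y^TG^{-1}y<2/p_\eta .
\end{equation}

\subsection{Rank two}

\begin{lemma}\label{lem:edges}
Every edge is one of the following.
\begin{align*}
\text{Lie type}&:\ p\ed{1/p}p'\quad(p'=p,2p,3p), &
\text{type A}&:\ 2\ed{1-1/p}2,\quad 2\ed{1/p}p\quad(p\ge3),\\
\text{type B}&:\ 2\ed{2/3}3,\quad2\ed{1/3}6, &
\mathsf S_1&:\ 2\ed{3/5}5,\quad2\ed{2/5}10,\\
\mathsf S_2&:\ 3\ed{7/12}3,\quad2\ed{3/4}3,\quad2\ed{1/4}12.
\end{align*}
The edges listed together, for fixed $p$ and $p'$, are related by reflections at their endpoints.
\end{lemma}

\begin{proof}
Let $x=x_{\beta\gamma}$. If $p_\beta x$ and $p_\gamma x$ are integers, their product is less than $4$, and the edge has Lie type. Otherwise let $t=p_\beta x\notin\Z$. Reflection at $\beta$ replaces $t$ by $2p_\beta-2-t$, so we may assume $t>p_\beta-1$. By \eqref{eq:t}, $p_\beta\le3$.

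Let $p_\beta=3$. Then $2/3<x<\sqrt{2/3}$ and $p_\gamma=2$. The label $p'$ of $\gamma+2\beta$ satisfies $1/p'=11/6-2x\in(1/5,1/2)$. If $p'=4$, the reflected edge has weight $13/24$. This is impossible, because non-integral $t$ occurs only at the labels $2$ and $3$. So $p'=3$ and $x=3/4$.

Let $p_\beta=2$, so that $x>1/2$. If $p_\gamma=2$, then $1-x=1/p_{\beta+\gamma}$, and the edge has type A. If $p_\gamma\ge3$ and $p_\gamma x\notin\Z$, we are in the previous case. If $p_\gamma\ge3$ and $m=p_\gamma x\in\Z$, then $m^2<2p_\gamma<4m$, so $(m,p_\gamma)$ is $(2,3)$ or $(3,5)$.
\end{proof}

Types A and B are $\mathfrak{sl}(2|1)$ and $\mathfrak{osp}(3|2)$. A diagram all of whose edges have Lie type is a Dynkin diagram. So from now on let $\Phi$ be irreducible of rank at least three, with an edge that is not of Lie type.

\subsection{The sporadic systems}

\emph{Edges $\mathsf S_1$ and $\mathsf S_2$ do not occur.} For $2\ed{3/5}5$ the diagonal of $G^{-1}$ is $(10,25)$. By \eqref{eq:pos} a third vertex is not joined to the label $5$. By \eqref{eq:star} it is then joined to the label $2$ with weight at least $2/5$, which contradicts \eqref{eq:pos}.

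For $3\ed{7/12}3$ the diagonal of $G^{-1}$ is $(\frac{32}5,\frac{32}5)$. So a third vertex has label $2$ and is joined to one end, with weight $1/3$. Reflection at this vertex produces $2\ed{7/12}3$, which is not in Lemma \ref{lem:edges}.

\emph{Systems without edges of type A.} Such a system has an edge $2\ed{2/3}3$, for which $G^{-1}=\left(\begin{smallmatrix}3&3\\3&9/2\end{smallmatrix}\right)$. By \eqref{eq:pos} a third vertex has either label $2$ and $y=(\frac12,0)$, or label $3$ and $y=(0,\frac13)$. In the first case reflection at the middle vertex produces $2\ed{1/6}6$, which has type A. The second case is $\mathsf S_3$, where $G^{-1}$ has diagonal $(9,18,6)$. A fourth vertex could only be attached by $3\ed{1/3}2$, which has type A. So $\Phi=\mathsf S_3$.

\emph{Neighbours of a heavy edge.} In the remaining cases some diagram has an edge $2\ed{1-1/p}2$ with $p\ge3$. Call such an edge \emph{heavy}. Let $\beta,\gamma$ be its ends and put $\theta=\beta+\gamma$, a root with label $p$. Let $\eta$ be joined to $\beta,\gamma$ with weights $y\ge z$, where $y>0$.

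Reflection at $\beta$ makes $\theta$ simple and joins it to $\eta+\beta$ with weight $y+z-1/p$. By Lemma \ref{lem:edges}, $k=p(y+z)$ is an integer. The Cauchy--Schwarz inequality for $\theta$ and $\eta$ gives $k\,p_\eta(y+z)<4$. By Lemma \ref{lem:edges} only the following cases remain:
\begin{enumerate}
\item[(a)] $z=0$, $y=1/p$, $p_\eta=p$;
\item[(b)] $z=0$, $y=1/3$, $p_\eta=6$, $p=3$;
\item[(c)] $z=0$, $y=2/p$, $p_\eta=p/2$;
\item[(c$'$)] $y=z=1/(2p)$, $p_\eta=2p$;
\item[(d)] $z=0$, $y=3/p$, $p_\eta=p/3$;
\item[(e)] $z=0$, $y=2/3$, $p_\eta=2$, $p=3$.
\end{enumerate}

In case (d), reflection at $\beta$ produces $p\ed{2/p}2$. So $p=6$, and we have the subdiagram $\mathsf S_4$. Its $G^{-1}$ has diagonal $(\frac{27}2,18,\frac{11}2)$, so \eqref{eq:pos} rules out a further neighbour of the heavy edge. A vertex joined only to $\eta$ has weight at least $1/2$ by \eqref{eq:star}, which also violates \eqref{eq:pos}. So $\Phi=\mathsf S_4$.

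Case (e) is the subdiagram $\mathsf S_5$, with
\[
G^{-1}=\begin{pmatrix}5&6&4\\6&9&6\\4&6&5\end{pmatrix}.
\]
By \eqref{eq:pos} a further neighbour is attached to one end as in (a), and this gives $\mathsf S_6$. Its component orthogonal to $\mathsf S_5$ has norm $1/9$. Two such components would have product at most $-4/9$, so there is only one such neighbour. A fifth vertex would be joined to it with weight at least $1/3$, which violates \eqref{eq:pos}. So $\Phi$ is $\mathsf S_5$ or $\mathsf S_6$.

\subsection{The three series}

Assume now that (d) and (e) occur in no diagram. Consider the heavy edges for which $p$ is maximal. Case (c$'$) does not occur for them, since reflection at $\beta$ would give a heavy edge with parameter $2p$.

\emph{An end $\beta$ of such an edge has at most one neighbour other than $\gamma$.} Suppose that $\eta,\eta'$ are two, with $k+k'=s$, and let $v=\beta+\eta+\eta'$. By \eqref{eq:star},
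\[
0<(v,v)\le\tfrac2{p_\eta}+\tfrac2{p_{\eta'}}-1\le\tfrac{2s}p-1,\qquad(v,\theta)=\tfrac{1-s}p .
\]
The Cauchy--Schwarz inequality gives $2p<4s-(s-1)^2\le8$. So $p=3$, and then $p_\eta=p_{\eta'}=3$. By \eqref{eq:star} we have $x_{\eta\eta'}=1/3$, and reflection at $\beta$ produces $\mathsf S_5$. This was excluded.

Contract the heavy edge to the single vertex $\theta$. If $\eta$ is a neighbour as in (a), reflection at $\beta$ moves the heavy edge from $\theta$ to $\eta$ and leaves the contracted diagram unchanged. Hence every vertex that can be reached from $\theta$ through vertices with label $p$, and that itself has label $p$, has at most two neighbours. Each of them is of kind (a), (b) or (c). The last two kinds are double bonds of a Dynkin diagram. Positive definiteness excludes cycles, and it excludes two double bonds. So we have a chain with label $p$, and at most one further neighbour $\eta$, attached at an end.

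\emph{The vertex $\eta$ has no other neighbour $\zeta$.} Move the heavy edge so that $\eta$ is joined to $\beta$, and reflect at $\beta$. In case (b) the label of $\eta$ changes from $6$ to $3$, while $x_{\eta\zeta}$ is unchanged. So $x_{\eta\zeta}=1/3$ and $p_\zeta\in\{2,3\}$. If $p_\zeta=3$, then $\theta,\eta,\zeta$ form an affine Dynkin diagram. If $p_\zeta=2$, a further reflection at $\zeta$ produces $\mathsf S_5$.

In case (c) the vertex $\eta+\beta$ has label $2$, and $-\beta$, $\theta$ and $\zeta$ are its neighbours. By \eqref{eq:star} its edge to $\zeta$ has weight at least $1-1/p$. So this edge is heavy with parameter $p$, and one of its ends has two other neighbours. This is a contradiction.

The contracted diagram is therefore $A_{n-1}$, $C_n$ or $B_n$, with $p=3$ in the last case. Writing $\theta=e_i-e_{i+1}=(e_i-\delta)+(\delta-e_{i+1})$ gives the three series.

\subsection{Existence}

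All diagrams in Theorem \ref{Cc} are positive definite. Their iterated reflections again have integral labels and non-negative weights. For the series, reflections move the heavy edge along the chain, and at each end they produce one further diagram. For $\mathsf S_1,\dots,\mathsf S_6$ the reflection rule closes up after $2,3,2,4,4,7$ diagrams respectively.

The vectors obtained in this way have norm at most one and lie in a lattice, so there are finitely many. By \eqref{eq:t}, our reflections are those of the Weyl groupoid of the braiding $q_{ij}=e^{\pi\sqrt{-1}(\beta_i,\beta_j)}$ \cite{H}. If such a groupoid has finitely many real roots, then these form a finite root system, and its bases are the simple roots of the chambers of a simplicial arrangement \cite{H,Cu}. So each entry is a screening root system. This proves Theorem \ref{Cc}.

\section{Uniqueness and chiral algebras of Argyres-Douglas theories}\label{sec:AD}

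\begin{theorem}\label{thm:unique}
Let $V$ be a simple, self-dual, strongly finitely generated vertex operator algebra with a negative torus. If $V$ has the flavoured character of $\cB(\Phi,L)$, then $V\cong\cB(\Phi,L)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:simple}, $g(V)=2r$ and the lowest weights of $V$ are $O(|\lambda|)$. By Lemma \ref{lem:P} and Theorem \ref{thm:class}, $V\cong\cB(\Phi',L)$ for some $\Phi'$ and some form on $L$. It remains to read both from the character.

The closed chambers are the maximal cones on which \eqref{eq:Delta} is linear. Let $\lambda$ lie in a chamber with simple roots $\beta_i$. The first depth at which $V^\lambda$ is smaller than a Fock module of rank $2r$ is
\begin{equation}\label{eq:depth}
1+\min_i\,(\beta_i,\lambda).
\end{equation}
This determines the roots as linear forms on $L$. Then \eqref{eq:Delta} determines the $p_\beta$, and so the norms of all roots. For simple roots $\beta,\gamma$, the adjacent chamber determines $m=m(\beta,\gamma)$. If $m=0$, then $(\beta,\gamma)=0$. Otherwise $(\beta,\gamma)$ is determined by the norm of $\gamma+m\beta$.
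\end{proof}

This applies to $\cR^{(p)}$ for $p\ge2$. By \cite{ACGY} it is a simple $\mathcal W$-algebra, so it is strongly finitely generated. Its decomposition over $L_k(\mathfrak{gl}_2)$ shows that it has a negative torus of rank two, growth at most four and lowest weights $O(|\lambda|)$. Its currents are primary, so it is self-dual. Hence it is one of the algebras $\cB(\Phi,L)$.

Now let $\mathfrak g$ be simply-laced of rank $r$, with weight lattice $\Lambda$ and Weyl vector $\rho$. Let $m_\mu(\lambda)$ be the multiplicity of the weight $\lambda$ in the simple module of highest weight $\mu$. For $p\ge2$ put
\[
\mathcal I_{\mathfrak g,p}=\frac1{(q;q)_\infty^{2r}}\sum_{\mu\in\Lambda^+}\prod_{\alpha>0}\big(1-q^{(\mu+\rho,\alpha)}\big)\sum_{\lambda\in\Lambda}m_\mu(\lambda)\,q^{\frac p2(|\mu|^2-|\lambda|^2)+(p-1)(\mu,\rho)}x^\lambda .
\]
For $\mathfrak g=\mathfrak{sl}_n$ this is the formula of Buican and Nishinaka \cite{BN} for the Schur index of the theory $(A_{n-1},A_{n(p-1)-1})$, as rewritten in \cite[\S2]{C}. Creutzig's algebra $\cB(p)_{\mathfrak g}$ is $\cB(\Phi,L)$ with $\Phi=\{\alpha/\sqrt p\}$ and $L=\sqrt p\,\Lambda$.

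\begin{corollary}\label{cor:AD}
Let $V$ be a simple, self-dual, strongly finitely generated vertex operator algebra with a negative torus. If the flavoured character of $V$ is $\mathcal I_{\mathfrak g,p}$, then $V\cong\cB(p)_{\mathfrak g}$.
\end{corollary}

\begin{proof}
The exponent of $q$ in the term of $\mu$ is at least $(p-1)(\mu,\rho)$. So the coefficients of $(q;q)_\infty^{2r}\,\mathcal I_{\mathfrak g,p}$ at $x=1$ grow polynomially, and $g(V)\le2r$.

The series is Weyl invariant. For dominant $\lambda$, the coefficient of $x^\lambda$ begins with $q^{(p-1)(\lambda,\rho)}$. Relative to this, the terms with $\mu\neq\lambda$ have exponent at least $p(\lambda,\mu-\lambda)+p$. So the first deviation from the character of a Fock module comes from $\mu=\lambda$, and it occurs at depth $1+\min_i(\lambda,\alpha_i)$.

By Lemma \ref{lem:P} and Theorem \ref{thm:class}, $V$ is one of the algebras $\cB(\Phi,L)$. By \eqref{eq:depth} its roots are those of $\mathfrak g$, as linear forms on $\Lambda$. By \eqref{eq:Delta} all labels equal $p$. As in the proof of Theorem \ref{thm:unique}, this determines the form.
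\end{proof}

\end{document}
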